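\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{{\epsilon}}

\begin{document}

\title{Syndetic sets contain infinite product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of positive integers is syndetic if it has bounded gaps. Moreira, Richter, and Robertson proved in 2019 that every set of positive density contains a sumset $B+C$ of two infinite sets. Together with Kra, they later asked whether every syndetic set contains a product set $BC$ of two infinite sets. We prove that it does.

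The same method finds such a product set in every set of positive density that is evenly spread over residue classes. We also show that density alone is never enough: there are sets of density arbitrarily close to $1$, with arbitrarily slowly growing gaps, that contain no translate of such a product set. This answers a question of Ku\'s.
\end{abstract}

\maketitle

\section{Introduction}

A set $S\subset\N$ is {\it syndetic} if, for some $L$, it meets every block of $L$ consecutive positive integers. By an {\it infinite product set} we mean a set
\[
BC=\{bc : b\in B,\ c\in C\}
\]
in which $B,C\subset\N$ are both infinite. For example, the progression $a+q\N$ is syndetic, and it contains the product of $a+q\N$ with $1+q\N$. The squarefree numbers are not syndetic, but they contain the product of any two disjoint infinite sets of primes.

The search for multiplicative structure in additively large sets goes back to the 1930s. Besicovitch \cite{Bes} found sets of positive upper density in which no member divides another. Davenport and Erd\H{o}s \cite{DE} then showed that positive upper logarithmic density forces an infinite chain $a_1\mid a_2\mid\cdots$, and Erd\H{o}s, S\'ark\"ozy, and Szemer\'edi \cite{ESS} obtained richer infinite patterns under the same hypothesis. See Beiglb\"ock, Bergelson, Hindman, and Strauss \cite{BBHS} for a systematic study, including the problem of geometric progressions in syndetic sets.

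On the additive side, Moreira, Richter, and Robertson \cite{MRR} proved the conjecture of Erd\H{o}s that every set of positive upper Banach density contains $B+C$ for some infinite sets $B,C$. In their survey of the subject, Kra, Moreira, Richter, and Robertson posed the following multiplicative counterpart \cite[Question 5.5]{KMRR}.

\begin{question}[Kra--Moreira--Richter--Robertson]\label{q:KMRR}
Must a syndetic subset of $\N$ contain an infinite product set?
\end{question}

Li and Su \cite{LS} recently treated twenty problems from this survey. Question \ref{q:KMRR} is not among them, and we know of no previous answer.

One might hope to apply the sumset theorem in the semigroup $(\N,\times)$. Indeed, \cite[Theorem 1.3]{MRR} gives an infinite product set inside any set of positive upper density along a multiplicative F{\o}lner sequence. But such a density is concentrated on the multiples of every fixed integer, so it already vanishes on the odd numbers.

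Alternatively, one might use only that a syndetic set has positive density, in the manner of Davenport--Erd\H{o}s. This yields half of the required products. Building on Richter \cite{Richter}, Ku\'s \cite[Theorem 1.1]{Kus} showed that every set $A$ of positive upper logarithmic density admits increasing sequences $(x_i)$, $(y_j)$ with
\begin{align}\label{eq:triangle}
x_i+y_j-1\in A\quad\text{and}\quad x_iy_j\in A\qquad\text{for all } j<i.
\end{align}
As we shall see, no density assumption below $1$ can supply the other half.

Our main result answers Question \ref{q:KMRR}.

\begin{theorem}\label{thm:main}
Every syndetic set $S\subset\N$ contains $BC$ for some infinite sets $B,C\subset\N$.
\end{theorem}

In fact, it is enough for the gaps to be bounded a positive proportion of the time, uniformly along arithmetic progressions.

\begin{theorem}\label{thm:general}
Let $A\subset\N$, $L\in\N$, and $\delta>0$. Suppose that for all integers $a\ge0$ and $q\ge1$, the set
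\[
\{n\in\N : A\cap(a+qn,\,a+qn+L]\neq\emptyset\}
\]
has lower logarithmic density at least $\delta$. Then $A$ contains an infinite product set.
\end{theorem}

Call a set $A$ of density ${\rm d}(A)$ {\it aperiodic} if it has relative density ${\rm d}(A)$ in every infinite arithmetic progression.

\begin{corollary}\label{cor:aperiodic}
Every aperiodic set of positive density contains an infinite product set. In particular, for any $h\in\Z$ and $e\in\{0,1\}$, there are infinite sets $B,C\subset\N$ such that $\Omega(bc+h)\equiv e\pmod 2$ for all $b\in B$, $c\in C$.
\end{corollary}

We now turn to sets that are only assumed to be dense. Answering \cite[Question 5.4]{KMRR}, Andreevski (see \cite[Proposition 1.3]{Kus}) and Li and Su \cite[Theorem 14.9]{LS} constructed sets of positive logarithmic density that contain no pair $B+C$, $BC+1$ with $B,C$ infinite. Those results concern sums and products of the same two sets, and Andreevski's set does contain an infinite product set \cite[Remark 5.1]{Kus}. This led to the following question \cite[Question 1.4]{Kus}.

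\begin{question}[Ku\'s]\label{q:Kus}
If $A$ has positive upper logarithmic density, can the sequences in \eqref{eq:triangle} be chosen so that $x_iy_j\in A$ for all $i,j\ge1$?
\end{question}

The answer is no, and the products alone are responsible.

\begin{theorem}\label{thm:counter}
Let $\eps>0$, and let $g:\N\to[1,\infty)$ tend to infinity. There is a set $A\subset\N$ with the following properties.
\begin{enumerate}
\item[(i)] The natural density of $A$ exists and exceeds $1-\eps$.
\item[(ii)] The set $A$ meets $(n,n+g(n)]$ for every $n\in\N$.
\item[(iii)] There are no $h\in\Z$ and infinite sets $B,C\subset\N$ with $BC+h\subset A$.
\end{enumerate}
\end{theorem}

Thus the bounded gaps in Theorem \ref{thm:main} cannot be relaxed to any prescribed rate of growth, even for sets of density near $1$.

\subsection*{Notation}
We write $\N=\{1,2,\ldots\}$. The letter $p$ denotes a prime, $v_p(n)$ is the exponent of $p$ in $n$, and $\Omega(n)=\sum_p v_p(n)$. All functions and Hilbert spaces are real. A {\it mean} on a set $X$ is a positive linear functional $\alpha$ on $\ell^\infty(X)$ with $\alpha(1)=1$. We write it as an integral, and put $\alpha(U)=\alpha(\one_U)$ for $U\subset X$. A set $U$ is {\it null} if $\alpha(U)=0$, and $\alpha$ is {\it diffuse} if every finite set is null. A mean $\rho$ on a commutative semigroup is {\it invariant} if $\int f(ay)\,d\rho(y)=\int f(y)\,d\rho(y)$ for all $a$ and all bounded $f$. Every commutative semigroup has an invariant mean \cite{Day}.

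\subsection{Proof outline of Theorem \ref{thm:main}}

Let $\rho$ be an invariant mean on $(\N,\times)$. Although $\rho$ may give $S$ no mass, it converts products into sums. For any fixed $x$, the number $x(1+y)=x+xy$ has the same distribution as $x+y$ when $y$ is drawn from $\rho$. Drawing $y_1,\ldots,y_m$ one after another, we find that
\begin{align}\label{eq:outline}
t(1+y_1)\cdots(1+y_m)\quad\text{is distributed like}\quad t+y_1+\cdots+y_m.
\end{align}
If $S$ meets every block of $L$ consecutive integers, then for some $t\le L$ the right side lies in $S$ with probability at least $1/L$. The point is that this bound does not deteriorate as $m$ grows.

Next, place the $m$ factors $1+y_i$ around a circle. Each of the $m$ ways of cutting the circle gives an order in which to draw the factors, and each order should succeed with probability at least $1/L$. Once $m>L$, two different cuts ought to succeed together. Two cuts divide the circle into two arcs, with products $b$ and $c$. So $tbc$ should lie in $S$ both when $c$ is drawn after $b$ and when $b$ is drawn after $c$. These are exactly the two halves of an infinite product set.

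The obstacle is that Fubini's theorem fails for means, so the $m$ orders do not come with a common probability space. We get around this by showing that the relevant Hilbert space has an orthonormal basis indexed by words (Lemma \ref{lem:basis}). Moving the cut then rotates a word, and the pigeonhole principle is replaced by a sum of squares (Proposition \ref{prop:cyclic}). This produces two cuts with positive correlation, from which Proposition \ref{prop:twoorders} builds $B$ and $C$.

Several ingredients have precedents. The interplay of sums and products under affine maps, behind \eqref{eq:outline}, is central to work of Bergelson--Moreira \cite{BM}, Moreira \cite{Moreira}, and Richter \cite{Richter}. The alternating selection in Proposition \ref{prop:twoorders} follows the pattern of \cite{DGJLLM} and \cite{MRR}, and is a relative of Bergelson's intersectivity lemma \cite{Berg}. Our kernels play the part of the compact component in \cite{MRR} and \cite{Host}. Averaging over the cuts of a circle is in the spirit of Katona \cite{Katona}.

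\subsection{Iterated means}

The second half of the outline makes no use of addition, and we state it separately.

\begin{definition}
Given a mean $\mu$ on a set $G$, the {\it iterated mean} $\mu_r$ on $G^r$ is
\[
\int F\,d\mu_r=\int\Big(\cdots\Big(\int F(x_1,\ldots,x_r)\,d\mu(x_r)\Big)\cdots\Big)\,d\mu(x_1).
\]
\end{definition}

The order matters here: the last variable is always integrated first.

\begin{theorem}\label{thm:iterated}
Let $G$ be a commutative cancellative semigroup, let $\mu$ be a diffuse mean on $G$, and let $A\subset G$. Suppose that for some $m\ge2$,
\[
\mu_m\big(\{(x_1,\ldots,x_m) : x_1\cdots x_m\in A\}\big)\ >\ \frac1m.
\]
Then $BC\subset A$ for some infinite sets $B,C\subset G$.
\end{theorem}

No invariance is assumed of $\mu$. If $\mu$ happens to be invariant, then the left side equals $\mu(A)$ for every $m$, and we recover the sumset theorem of \cite{MRR} for these semigroups.

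\section{Preliminaries on iterated means}

Let $\alpha$ be a mean on a set $X$, and let $\widehat X$ be the Stone--\v{C}ech compactification of the discrete space $X$. Since $\ell^\infty(X)=C(\widehat X)$, we may regard $\alpha$ as a Radon probability measure on $\widehat X$, and subsets of $X$ as clopen subsets of $\widehat X$. We write $L^2(\alpha)$ for the resulting Hilbert space. It is the completion of $\ell^\infty(X)$ for the inner product $\langle u,u'\rangle=\alpha(uu')$.

If $\gamma$ is a mean on a second set $Y$, define a mean $\alpha\ltimes\gamma$ on $X\times Y$ by
\[
\int F\,d(\alpha\ltimes\gamma)=\int_X\Big(\int_Y F(x,y)\,d\gamma(y)\Big)\,d\alpha(x).
\]
This operation is associative, and $\mu_{r+s}=\mu_r\ltimes\mu_s$. The mean of a product $u(x)v(y)$ is $\alpha(u)\gamma(v)$. Therefore sending $u\otimes v$ to the function $u(x)v(y)$ gives an isometric embedding
\begin{align}\label{eq:embed}
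L^2(\alpha)\otimes L^2(\gamma)\ \subset\ L^2(\alpha\ltimes\gamma).
\end{align}
The left side is the $L^2$ space of the ordinary product measure $\alpha\times\gamma$ on $\widehat X\times\widehat Y$, where Fubini's theorem does hold. In general it is a proper subspace of the right side.

\begin{definition}
Let $E\subset X\times Y$. The {\it forward kernel} $K$ of $E$ is the orthogonal projection of $\one_E\in L^2(\alpha\ltimes\gamma)$ onto $L^2(\alpha)\otimes L^2(\gamma)$. The {\it backward kernel} $K'$ is defined in the same way with the roles of $X$ and $Y$ exchanged, so using $\gamma\ltimes\alpha$. We regard both as functions on $\widehat X\times\widehat Y$.
\end{definition}

Write $E_x=\{y:(x,y)\in E\}$ and $E^y=\{x:(x,y)\in E\}$.

\begin{lemma}\label{lem:kernel}
We have $0\le K,K'\le1$ almost everywhere. Moreover, for $U\subset X$ and $v\in L^2(\gamma)$,
\begin{align}\label{eq:kernel}
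\int_U\langle\one_{E_x},v\rangle\,d\alpha(x)=\int K\cdot(\one_U\otimes v)\,d(\alpha\times\gamma).
\end{align}
The symmetric identity holds for $K'$ and the sections $E^y$.
\end{lemma}
\begin{proof}
For $v\in\ell^\infty(Y)$, the left side of \eqref{eq:kernel} is the inner product of $\one_E$ with $\one_U\otimes v$ in $L^2(\alpha\ltimes\gamma)$. So the identity holds by the definition of $K$. Both sides are linear in $v$ and bounded by $\|v\|_2$, so it extends to all $v\in L^2(\gamma)$.

Taking $v=\one_V$ shows that the integral of $K$ over any clopen rectangle $U\times V$ lies between $0$ and $\alpha(U)\gamma(V)$. Every set in the product $\sigma$-algebra can be approximated in measure by finite disjoint unions of such rectangles. Hence $0\le K\le1$ almost everywhere. The argument for $K'$ is the same.
\end{proof}

If the two kernels overlap, then $E$ contains an infinite rectangle.

\begin{proposition}\label{prop:twoorders}
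Suppose $\int KK'\,d(\alpha\times\gamma)>0$. Then one can successively choose $x_1\in X$, $y_1\in Y$, $x_2\in X$, $y_2\in Y,\ldots$ such that $(x_i,y_j)\in E$ for all $i,j\ge1$. Each term may be chosen outside any null set, which may depend on the previous terms.
\end{proposition}
\begin{proof}
For $U\subset X$ and $V\subset Y$, put
\[
\Phi(U,V)=\int_{U\times V}KK'\,d(\alpha\times\gamma).
\]
We claim that
\begin{align}\label{eq:step}
\int_U\Phi(U,V\cap E_x)\,d\alpha(x)\ \ge\ \Phi(U,V)^2.
\end{align}
To see this, define a function on $\widehat Y$ by
\[
v(\eta)=\one_V(\eta)\int_U K(\xi,\eta)K'(\xi,\eta)\,d\alpha(\xi).
\]
Then $0\le v\le1$, $\int v\,d\gamma=\Phi(U,V)$, and $\Phi(U,V\cap E_x)=\langle\one_{E_x},v\rangle$. By Lemma \ref{lem:kernel}, the left side of \eqref{eq:step} equals
\[
\int K\cdot(\one_U\otimes v)\,d(\alpha\times\gamma)\ \ge\ \int KK'\cdot(\one_U\otimes v)\,d(\alpha\times\gamma)\ =\ \int v^2\,d\gamma.
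\]
The claim now follows from Cauchy--Schwarz.

Consequently, if $\Phi(U,V)>0$, then the set of $x\in U$ with $\Phi(U,V\cap E_x)>0$ is not null. By symmetry, neither is the set of $y\in V$ with $\Phi(U\cap E^y,V)>0$.

Start from $U_0=X$ and $V_0=Y$. Given $\Phi(U_{i-1},V_{i-1})>0$, choose $x_i\in U_{i-1}$ so that $V_i:=V_{i-1}\cap E_{x_i}$ satisfies $\Phi(U_{i-1},V_i)>0$. Then choose $y_i\in V_i$ so that $U_i:=U_{i-1}\cap E^{y_i}$ satisfies $\Phi(U_i,V_i)>0$. Each choice is made from a set that is not null. For $i\le j$ we have $y_j\in V_j\subset E_{x_i}$, and for $i>j$ we have $x_i\in U_{i-1}\subset E^{y_j}$. In both cases $(x_i,y_j)\in E$.
\end{proof}

\section{Cyclic words}

In this section $\mu$ is a mean on an arbitrary set $G$, and $H_r=L^2(\mu_r)$. By \eqref{eq:embed} we regard $H_r\otimes H_s$ as a closed subspace of $H_{r+s}$. These inclusions are associative, since they are so on bounded functions.

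We begin with the one property of iterated means that we shall need.

\begin{lemma}\label{lem:orth}
Let $0<i<j<r$. If $F\in H_j$ is orthogonal to $H_i\otimes H_{j-i}$, then $F\otimes W$ is orthogonal to $H_i\otimes H_{r-i}$ for every $W\in H_{r-j}$.
\end{lemma}
\begin{proof}
By density, we may assume $W\in\ell^\infty(G^{r-j})$, and it suffices to test against $u\otimes V$ with $u\in\ell^\infty(G^i)$ and $V\in\ell^\infty(G^{r-i})$. Define a bounded function on $G^{j-i}$ by
\[
V_W(y)=\int V(y,z)W(z)\,d\mu_{r-j}(z).
\]
Since the last $r-j$ variables are integrated first, every $F_0\in\ell^\infty(G^j)$ satisfies
\[
\langle F_0\otimes W,\,u\otimes V\rangle_{H_r}=\langle F_0,\,u\otimes V_W\rangle_{H_j}.
\]
By continuity this holds for all $F_0\in H_j$. For $F_0=F$ the right side is zero.
\end{proof}

Let $H_r^\circ$ be the space of vectors in $H_r$ that are orthogonal to $H_i\otimes H_{r-i}$ for all $0<i<r$. In particular $H_1^\circ=H_1$. Fix an orthonormal basis of each $H_r^\circ$, and call its members {\it letters of weight $r$}. We include the constant function $1$ among the letters of weight one.

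A {\it word} is a nonempty finite sequence $w=e_1\cdots e_k$ of letters, and its {\it weight} $|w|$ is the sum of the weights of its letters. We identify $w$ with the vector $e_1\otimes\cdots\otimes e_k\in H_{|w|}$. Thus concatenation of words corresponds to the tensor product.

\begin{lemma}\label{lem:basis}
For each $r\ge1$, the words of weight $r$ form an orthonormal basis of $H_r$.
\end{lemma}
\begin{proof}
We induct on $r$, the case $r=1$ being clear. Put $M_j=H_j^\circ\otimes H_{r-j}$ for $j<r$, and $M_r=H_r^\circ$. By induction, the words of weight $r$ whose first letter has weight $j$ form an orthonormal basis of $M_j$. Now let $i<j\le r$. Then $M_i\subset H_i\otimes H_{r-i}$, while $M_j$ is orthogonal to $H_i\otimes H_{r-i}$. This follows from Lemma \ref{lem:orth} if $j<r$, and from the definition of $H_r^\circ$ if $j=r$. So the words of weight $r$ are orthonormal.

By induction again, for $0<i<r$ the words $uv$ with $|u|=i$ and $|v|=r-i$ form an orthonormal basis of $H_i\otimes H_{r-i}$. Hence a vector orthogonal to all words of weight $r$ lies in $H_r^\circ$. It is also orthogonal to all letters of weight $r$, so it is zero.
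\end{proof}

We can now prove the key inequality. Let $\tau:H_s\otimes H_r\to H_r\otimes H_s$ denote the unitary map $v\otimes u\mapsto u\otimes v$.

\begin{proposition}\label{prop:cyclic}
Let $m\ge2$ and $f\in H_m$. For $0<i<m$, let $f_i$ be the orthogonal projection of $f$ onto $H_i\otimes H_{m-i}$. Then
\begin{align}\label{eq:cyclic}
\|f\|^2+\sum_{i=1}^{m-1}\langle f_i,\tau f_{m-i}\rangle\ \ge\ m\,\langle f,1\rangle^2.
\end{align}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:basis}, we may expand $f=\sum_{|w|=m}a(w)\,w$ with $\sum_w a(w)^2=\|f\|^2$. Then
\[
f_i=\sum_{\substack{|u|=i\\|v|=m-i}}a(uv)\,u\otimes v,
\qquad\text{and}\qquad
\tau f_{m-i}=\sum_{\substack{|u|=i\\|v|=m-i}}a(vu)\,u\otimes v.
\]
So the left side of \eqref{eq:cyclic} equals
\begin{align}\label{eq:words}
\sum_{|w|=m}a(w)^2\ +\sum_{|u|+|v|=m}a(uv)\,a(vu).
\end{align}
These sums converge absolutely, by Cauchy--Schwarz.

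Let $\mathcal W_k$ be the set of words of weight $m$ with exactly $k$ letters. Let $R$ be the permutation of $\mathcal W_k$ that moves the first letter to the end, so that $R^k$ is the identity. A word $w\in\mathcal W_k$ has $k-1$ factorizations $w=uv$, and the corresponding words $vu$ are $Rw,\ldots,R^{k-1}w$. Hence \eqref{eq:words} equals
\[
\sum_{k=1}^m\sum_{w\in\mathcal W_k}\sum_{j=0}^{k-1}a(w)\,a(R^jw)
\ =\ \sum_{k=1}^m\frac1k\sum_{w\in\mathcal W_k}\Big(\sum_{j=0}^{k-1}a(R^jw)\Big)^2.
\]
Every term on the right is nonnegative. We keep only the word $w\in\mathcal W_m$ consisting of $m$ copies of the letter $1$. It is fixed by $R$ and has $a(w)=\langle f,1\rangle$, so it contributes $m\langle f,1\rangle^2$.
\end{proof}

\section{Deduction of Theorems \ref{thm:main}, \ref{thm:general}, \ref{thm:iterated}}

We first combine Propositions \ref{prop:twoorders} and \ref{prop:cyclic}.

\begin{proof}[Proof of Theorem \ref{thm:iterated}]
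For a tuple $x\in G^r$, write $\pi(x)$ for the product of its entries. Define $f\in H_m$ by $f(x)=\one_A(\pi(x))$, and let $\theta=\langle f,1\rangle=\|f\|^2$. By hypothesis $\theta>1/m$, so Proposition \ref{prop:cyclic} gives
\[
\sum_{i=1}^{m-1}\langle f_i,\tau f_{m-i}\rangle\ \ge\ m\theta^2-\theta\ >\ 0.
\]
Fix $i$ with $\langle f_i,\tau f_{m-i}\rangle>0$. Take $(X,\alpha)=(G^i,\mu_i)$ and $(Y,\gamma)=(G^{m-i},\mu_{m-i})$, and let
\[
E=\{(x,y)\in X\times Y : \pi(x)\pi(y)\in A\}.
\]
As $G$ is commutative, $\one_E(x,y)=f(x,y)=f(y,x)$. So the forward kernel of $E$ is $f_i$, and its backward kernel is $\tau f_{m-i}$. Thus Proposition \ref{prop:twoorders} applies.

For any finite $Z\subset G$ and any $r\ge1$, the set $\pi^{-1}(Z)\subset G^r$ is $\mu_r$-null. Indeed, once the first $r-1$ entries are fixed, cancellation leaves only finitely many possible last entries, and $\mu$ is diffuse. So in Proposition \ref{prop:twoorders} we may arrange that the $\pi(x_j)$ are distinct, and likewise the $\pi(y_j)$. The sets $B=\{\pi(x_j):j\ge1\}$ and $C=\{\pi(y_j):j\ge1\}$ are then infinite, and $BC\subset A$.
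\end{proof}

We now return to the integers, and make \eqref{eq:outline} precise.

\begin{lemma}\label{lem:shift}
Let $\rho$ be an invariant mean on $(\N,\times)$, and let $\mu$ be its image under $y\mapsto1+y$. Then $\mu$ is diffuse, and for all $t,m\in\N$ and $F\in\ell^\infty(\N)$,
\[
\int F(tx_1\cdots x_m)\,d\mu_m(x)=\int F(t+y_1+\cdots+y_m)\,d\rho_m(y).
\]
\end{lemma}
\begin{proof}
Invariance gives $\rho(q\N)=\int\one_{q\N}(qy)\,d\rho(y)=1$ for every $q$. So $\rho$ is diffuse, and hence so is $\mu$.

Define an operator $T$ on $\ell^\infty(\N)$ by $TF(n)=\int F(n+y)\,d\rho(y)$. Applying invariance to the function $y\mapsto F(n+y)$, we obtain
\[
\int F(nx)\,d\mu(x)=\int F(n+ny)\,d\rho(y)=TF(n)\qquad\text{for every } n\in\N.
\]
Integrating out one variable at a time, starting with the last, we see that both sides of the stated identity equal $T^mF(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
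Let $U=\{n\in\N : A\cap(n,n+L]\neq\emptyset\}$. Let $\kappa$ be an invariant mean on $(\N,\times)$, and let $\nu$ be a weak$^*$ limit point, as $N\to\infty$, of the logarithmic averages over $[1,N]$. The $\nu$-measure of a set is at least its lower logarithmic density. Define a mean $\rho$ by
\[
\int F\,d\rho=\int\Big(\int F(qn)\,d\nu(n)\Big)\,d\kappa(q).
\]
Then $\rho$ is invariant, because $\kappa$ is. By hypothesis,
\begin{align}\label{eq:uniform}
\int\one_U(a+y)\,d\rho(y)\ \ge\ \delta\qquad\text{for every integer } a\ge0.
\end{align}

Fix an integer $m\ge2$ with $m>L/\delta$, and let $\mu$ be as in Lemma \ref{lem:shift}. Since $\sum_{t\le L}\one_A(t+n)\ge\one_U(n)$, that lemma gives
\[
\sum_{t=1}^L\int\one_A(tx_1\cdots x_m)\,d\mu_m(x)\ \ge\ \int\one_U(y_1+\cdots+y_m)\,d\rho_m(y)\ \ge\ \delta.
\]
In the last step we applied \eqref{eq:uniform} to the innermost integral. So for some $t\le L$,
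\[
\int\one_A(tx_1\cdots x_m)\,d\mu_m(x)\ \ge\ \frac{\delta}{L}\ >\ \frac1m.
\]
Now apply Theorem \ref{thm:iterated} to the set $\{n:tn\in A\}$ in $G=(\N,\times)$. We obtain infinite sets $B,C$ with $(tB)C\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $S$ meets every block of $L$ consecutive positive integers, then Theorem \ref{thm:general} applies with $\delta=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aperiodic}]
For the first statement, take $L=1$ and $\delta={\rm d}(A)$ in Theorem \ref{thm:general}. For the second, recall that the Liouville function $(-1)^{\Omega(n)}$ has mean value zero on every arithmetic progression, by the prime number theorem for progressions. Hence the set $\{n>|h| : \Omega(n+h)\equiv e\pmod2\}$ is aperiodic, with density $1/2$.
\end{proof}

\section{Sets of positive density revisited}

In this section we prove Theorem \ref{thm:counter}. The idea is that a typical integer has close to the expected number of prime factors in any large block of primes. If $b$ and $c$ are both typical in this sense, then $bc$ has about twice too many. We therefore delete the atypical integers for a sequence of blocks. Deleting tails of sparse periodic sets in this way is modelled on an example of Straus (see \cite{KMRR}).

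Choose pairwise disjoint finite sets of primes $\mathcal P_1,\mathcal P_2,\ldots$ with
\[
\sigma_k:=\sum_{p\in\mathcal P_k}\frac1{p-1}\ \ge\ \frac{36\cdot2^k}{\eps},
\]
as we may since $\sum_p1/p$ diverges. For $n\in\Z$ put $\Omega_k(n)=\sum_{p\in\mathcal P_k}v_p(n)$, with $\Omega_k(0)=\infty$, and let
\[
E_k=\{n\in\Z : |\Omega_k(n)-\sigma_k|\ge\sigma_k/3\}.
\]
This set is periodic modulo $Q_k:=\prod_{p\in\mathcal P_k}p^{\lceil4\sigma_k/3\rceil}$. Fix a sequence $(h_k)$ in which every integer appears infinitely often, and define
\[
X_k=\{n\ge Q_k : n-h_k\in E_k\},\qquad\text{and}\qquad A_0=\N\setminus\bigcup_{k\ge1}X_k.
\]

\begin{lemma}\label{lem:density}
The natural density of $A_0$ exists and is at least $1-\eps/2$.
\end{lemma}
\begin{proof}
With respect to density, the functions $v_p$ for $p\in\mathcal P_k$ are independent geometric random variables, with mean $1/(p-1)$ and variance $p/(p-1)^2\le2/(p-1)$. By Chebyshev's inequality, $E_k$ has density
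\[
d_k\ \le\ \frac{2\sigma_k}{(\sigma_k/3)^2}\ =\ \frac{18}{\sigma_k}\ \le\ \frac{\eps}{2^{k+1}}.
\]
The set $X_k$ has no elements below $Q_k$, and for $x\ge Q_k$ the integers in $[1,x]$ are covered by at most $2x/Q_k$ periods. So $|X_k\cap[1,x]|\le2d_kx$ for all $x$. It follows that $\bigcup_{k>J}X_k$ has upper density at most $\eps2^{-J}$. On the other hand, $\bigcup_{k\le J}X_k$ is eventually periodic, with density at most $\eps/2$. Letting $J\to\infty$ proves the lemma.
\end{proof}

Next we add a sparse set to fill the gaps. Choose integers $1=N_0<N_1<\cdots$ such that $3N_r\equiv1\pmod{2^r}$, and $g(n)\ge2^r$ for all $n\ge N_r$. Define
\[
D=\bigcup_{r\ge0}\{n\in[N_r,N_{r+1}) : 3n\equiv1\ ({\rm mod}\ 2^r)\}.
\]

\begin{lemma}\label{lem:filler}
The set $D$ has density zero and meets $(n,n+g(n)]$ for every $n\in\N$. Moreover, for $h\in\Z$ and distinct $b,b'\in\N$, only finitely many $c\in\N$ satisfy both $bc+h\in D$ and $b'c+h\in D$.
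\end{lemma}
\begin{proof}
All elements of $D$ from $N_r$ onwards lie in one residue class modulo $2^r$, so ${\rm d}(D)=0$. If $N_r\le n<N_{r+1}$, let $n'$ be the least integer above $n$ with $3n'\equiv1\pmod{2^r}$. Then $n'\le N_{r+1}$, so $n'\in D$, and $n'\le n+2^r\le n+g(n)$.

Finally, choose $r$ such that $2^r$ does not divide the nonzero integer $(b-b')(1-3h)$. If $bc+h$ and $b'c+h$ both lie in $D\cap[N_r,\infty)$, then $3bc\equiv3b'c\equiv1-3h\pmod{2^r}$. This gives
\[
(b-b')(1-3h)\equiv b\cdot3b'c-b'\cdot3bc=0\pmod{2^r},
\]
a contradiction. So $c$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $A=A_0\cup D$. Properties (i) and (ii) follow from Lemmas \ref{lem:density} and \ref{lem:filler}. For (iii), suppose that $BC+h\subset A$ with $B,C$ infinite.

Apply Lemma \ref{lem:filler} to two distinct elements of $B$. It shows that for one of them, say $b_0$, the set
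\[
C_0=\{c\in C : b_0c+h\in A_0\}
\]
is infinite. Similarly, there is $c_0\in C$ for which $B_0=\{b\in B : bc_0+h\in A_0\}$ is infinite. Choose $k$ such that $h_k=h$ and no prime in $\mathcal P_k$ divides $b_0c_0$.

Let $b\in B_0$ and $c\in C_0$ both exceed $Q_k+|h|$. Since $bc_0+h$ and $b_0c+h$ lie outside $X_k$, neither $bc_0$ nor $b_0c$ lies in $E_k$. Therefore
\[
\Omega_k(bc)=\Omega_k(bc_0)+\Omega_k(b_0c)\ >\ \frac23\sigma_k+\frac23\sigma_k=\frac43\sigma_k.
\]
So $bc+h\in X_k$, which forces $bc+h\in D$. This holds for all large $b\in B_0$ and $c\in C_0$, contradicting Lemma \ref{lem:filler}.
\end{proof}

\section{Closing remarks}

The proof of Theorem \ref{thm:main} carries over to any infinite integral domain $\mathcal R$. Suppose that $S\subset\mathcal R$ meets every translate of a finite set $F$. After translating $F$, we may assume $0\notin F$. An invariant mean on $G=\mathcal R\setminus\{0\}$ is diffuse, so the point $y=-1$ may be ignored, and Lemma \ref{lem:shift} holds for all $t\in F$ with the same proof. Theorem \ref{thm:iterated} with $m=|F|+1$ then gives an infinite product set in $S$.

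Two natural extensions are not settled here. The first concerns more factors. Kra, Moreira, Richter, and Robertson \cite{KMRR2} proved that sets of positive upper Banach density contain $B_1+\cdots+B_k$ with all $B_i$ infinite, for every $k$.

\begin{question}
Given $k\ge3$, must a syndetic set contain a product $B_1\cdots B_k$ of $k$ infinite sets?
\end{question}

Lemma \ref{lem:shift} is still available for this problem. However, one now has to control all $k!$ orders in which the factors can be drawn, while cutting a circle reaches only the $k$ cyclic ones. It is special to $k=2$ that these are the same.

The second concerns sums and products together. By Theorem \ref{thm:main} and \cite{MRR}, a syndetic set contains both a sumset and a product set of two infinite sets. We do not know whether it must contain $B+C-1$ and $BC$ for a single pair of infinite sets $B,C$.

\end{document}
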